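\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[margin=30mm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{TheoremI}{Theorem}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Mon}{\mathfrak C}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Th}{Th}

\title{A short proof of weak monotonicity for weakly o-minimal types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the weak monotonicity theorem of Moconja and Tanovi\'c: a relatively definable function from the locus of a weakly o-minimal type to a definable linear order becomes increasing once the order of its domain, or that of its codomain, is reversed along a finite chain of convex equivalence relations. The relations are obtained by counting sign changes, and their transitivity is deduced from a single identity about the orbits of an automorphism.
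\end{abstract}

\maketitle

\section{Introduction}

By the Monotonicity Theorem of Pillay and Steinhorn \cite[Theorem 4.2]{PS}, a unary function definable in an o-minimal structure is piecewise constant or strictly monotone. This is no longer true when convex sets take the place of intervals in the definition of o-minimality. Two substitutes are known:
\begin{itemize}
\item (Macpherson, Marker and Steinhorn \cite[Theorem 3.3]{MMS}) \emph{Local monotonicity}: in a densely ordered weakly o-minimal theory, a unary definable function is piecewise locally constant or locally strictly monotone;
\item (Moconja and Tanovi\'c \cite[Theorem 2]{MT22}) \emph{Weak monotonicity}: in a weakly quasi-o-minimal theory, such a function is piecewise increasing after finitely many reversals of the order on the classes of convex equivalence relations.
\end{itemize}
In \cite{MT25}, Moconja and Tanovi\'c showed that the second result needs an assumption on just one type, and added a version in which the reversals take place in the codomain. The purpose of this paper is to give a simpler proof of that theorem.

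Let $\Mon$ be a monster model of an arbitrary complete theory, $A$ a small set, $p\in S(A)$, and $<$ a relatively $A$-definable linear order on $p(\Mon)$. Following \cite{MT25}, call $(p,<)$ a \emph{weakly o-minimal pair over $A$} if each subset of $p(\Mon)$ that is relatively definable, with any parameters, is a finite union of convex sets. For a convex equivalence relation $E$, let $<_E$ be the result of reversing $<$ inside every $E$-class. For a chain $\vec E=(E_0,\dots,E_m)$ of such relations, let $<_{\vec E}$ be the result of performing these reversals one after another. A function $f$ is \emph{$(<,\prec)$-increasing} if $x<y$ implies $f(x)\preccurlyeq f(y)$.

\begin{TheoremI}[Weak monotonicity, {\cite[Theorem 1]{MT25}}]\label{Thm_main}
Let $(p,<)$ be a weakly o-minimal pair over $A$, and let $f$ be a non-constant, relatively $A$-definable function from $p(\Mon)$ to an $A$-definable linear order $(D,\prec)$. Then for some $m\geqslant 0$ there are:
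\begin{enumerate}[(i)]
\item relatively $A$-definable convex equivalence relations $E_0\subsetneq\dots\subsetneq E_m$ on $(p(\Mon),<)$ for which $f$ is $(<_{\vec E},\prec)$-increasing;
\item $A$-definable convex equivalence relations $F_0\subsetneq\dots\subsetneq F_m$ on $(D,\prec)$ for which $f$ is $(<,\prec_{\vec F})$-increasing.
\end{enumerate}
\end{TheoremI}

The proof in \cite{MT25}, which already simplifies the argument of \cite[Proposition 5.2]{MT22}, is the simplest earlier one known to us. It first classifies the relatively $A$-definable linear orders on $p(\Mon)$. This takes a lemma excluding a configuration of three convex sets, and an induction that establishes three claims and modifies the order at each step \cite[Lemma 4.1, Theorem 4.2]{MT25}. The classification is then carried over to pre-orders through an imaginary quotient, and to the codomain through a study of images of weakly o-minimal types and of their equivalence relations \cite[Proposition 3.13, Lemma 3.15, Corollary 4.4]{MT25}. Short proofs of local monotonicity have recently appeared in \cite[Example A.5]{Joh} and \cite[Corollary 3.5]{AHHJP}. They are set in weakly o-minimal theories and describe a function only near a point, so they do not give Theorem \ref{Thm_main}.

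We work directly with the \emph{sign} $s(x,y)$, defined to be $1$, $0$ or $-1$ according as $f(x)\prec f(y)$, $f(x)=f(y)$ or $f(x)\succ f(y)$. Theorem \ref{Thm_main} suggests that, as $t$ moves to the right from $x$, the sign $s(x,t)$ should change each time $t$ leaves one of the classes of $x$. So for $x\leqslant y$ let $d(x,y)=d(y,x)$ be the number of times $s(x,t)$ changes its value as $t$ runs from $x$ to $y$ in $p(\Mon)$.

\begin{TheoremI}\label{Thm_d}
With $p$ and $f$ as in Theorem \ref{Thm_main}, the function $d$ is bounded, and:
\begin{enumerate}[(i)]
\item $d(x,z)=\max\{d(x,y),d(y,z)\}$ whenever $x\leqslant y\leqslant z$;
\item $d(x,y)=0$ if and only if $f(x)=f(y)$;
\item each of the relations $d(x,y)\leqslant k$ is relatively $A$-definable.
\end{enumerate}
\end{TheoremI}

The relations $d(x,y)\leqslant k$ will be the $E_k$ of Theorem \ref{Thm_main}, and the convex hulls of the images of their classes will give the $F_k$. The main step is Lemma \ref{Lemma_orbit}: if $\sigma$ is an automorphism over $A$ and $a\leqslant b\leqslant\sigma(a)$, then $s(a,\sigma(a))=s(b,\sigma(b))$. Its proof is one chain of five equalities. Both the lemma and the deduction of Theorem \ref{Thm_d}(i) from it treat the three signs alike. For this reason we do not have to pass to a quotient, distinguish orientations, or change the order during the argument, and we need to know nothing about the type $f(p)$. The description of the relatively $A$-definable orders becomes a corollary.

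Several ingredients come from earlier work. Cutting the ray above a point into blocks of constant sign, and dealing with the last block first, is how the proof of \cite[Theorem 4.2]{MT25} proceeds. Interlaced orbits of an automorphism are used in \cite[Proposition 3.10(i)]{MT25} to show that relatively $A$-definable equivalence relations are convex; Lemma \ref{Lemma_orbit} develops this device by following the orbits in both directions. Convex hulls are used to extend equivalence relations in \cite[Section 1]{MT22}. The ultrametric view of a chain of convex equivalence relations on a type goes back to Herwig, Macpherson, Martin, Nurtazin and Truss \cite{HMMNT}. None of the results of these papers is assumed below.

Section \ref{Sec_prelim} fixes the conventions. Theorem \ref{Thm_d} is proved in Section \ref{Sec_signs}. In Section \ref{Sec_mono} we deduce Theorem \ref{Thm_main}, and then recover the other two monotonicity theorems of \cite{MT25}.

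\section{Preliminaries}\label{Sec_prelim}

The theory may be many-sorted, and we do not distinguish elements from finite tuples. The group of automorphisms of $\Mon$ fixing $A$ pointwise is $\Aut_A(\Mon)$; it acts transitively on the locus of every complete type over $A$.

\subsection{Linear orders}
An equivalence relation on a linear order $(X,<)$ is \emph{convex} if its classes are convex. A reflexive and symmetric relation $E$ on $X$ is a convex equivalence relation exactly when
\begin{equation}\label{eq_convex}
E(x,z)\ \Leftrightarrow\ E(x,y)\land E(y,z)\qquad\text{for all } x\leqslant y\leqslant z.
\end{equation}
Indeed, \eqref{eq_convex} says that related points are related to everything between them, and that if two of the three pairs in a triple are related, then so is the third.

If $E$ is a convex equivalence relation, then $<_E$ is a linear order, and any convex equivalence relation containing $E$ remains convex for $<_E$. Hence $<_{\vec E}=(\dots(<_{E_0})_{E_1}\dots)_{E_m}$ is a linear order for every chain $E_0\subseteq\dots\subseteq E_m$ of convex equivalence relations. The reversal along $E_k$ affects precisely the pairs in $E_k$, which gives the following description.

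\begin{Fact}\label{Fact_parity}
The orders $<$ and $<_{\vec E}$ agree on a pair of distinct points if and only if the pair belongs to an even number of the relations $E_0,\dots,E_m$.
\end{Fact}

\subsection{Relative definability}
A subset of a type-definable set $Y$ is \emph{relatively $A$-definable} if it is the intersection of $Y$ with an $A$-definable set. For relations on $p(\Mon)$ and for functions $p(\Mon)\to D$, this refers to $Y=p(\Mon)^2$ and $Y=p(\Mon)\times D$, respectively. We use three standard forms of compactness.

\begin{Fact}\label{Fact_compact}
Let $Y$ be type-definable over $A$ and let $p\in S(A)$.
\begin{enumerate}[(i)]
\item Every coordinate projection of $Y$ is type-definable over $A$.
\item If $Y$ is partitioned into finitely many sets that are type-definable over $A$, then each of them is relatively $A$-definable in $Y$.
\item An $L_A$-formula true of all tuples from $p(\Mon)$ is true of all tuples from some $A$-definable set $X\supseteq p(\Mon)$.
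\end{enumerate}
\end{Fact}

Let $(D,\prec)$ be $A$-definable, and let an $L_A$-formula $\phi(x,u)$ relatively define $f:p(\Mon)\to D$. By (iii), applied to $(\exists!u\in D)\,\phi(x,u)$, the function $f$ extends to an $A$-definable function into $D$. In particular, $f(x)\prec f(y)$ and $f(x)=f(y)$ are relatively $A$-definable relations on $p(\Mon)$.

\section{Sign changes on a weakly o-minimal type}\label{Sec_signs}

In this section we prove Theorem \ref{Thm_d}. Fix $(p,<)$ and $f$ as in Theorem \ref{Thm_main}, and put $P=p(\Mon)$ and $G=\Aut_A(\Mon)$. All points are taken from $P$. The sign has three properties:
\begin{enumerate}
\item[(S1)] $G$ acts transitively on $P$ and preserves both $<$ and $s$;
\item[(S2)] if $s(x,y)=s(y,z)=\varepsilon$, then $s(x,z)=\varepsilon$;
\item[(S3)] for every $a$ there is a finite partition of $P$ into convex sets on each of which $s(a,\cdot)$, and hence also $s(\cdot,a)=-s(a,\cdot)$, is constant.
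\end{enumerate}
The first two are immediate, and the third holds by weak o-minimality.

\begin{Lemma}\label{Lemma_orbit}
If $\sigma\in G$ and $a\leqslant b\leqslant\sigma(a)$, then $s(a,\sigma(a))=s(b,\sigma(b))$.
\end{Lemma}
\begin{proof}
For $i\in\mathbb Z$ put $a_i=\sigma^i(a)$ and $b_i=\sigma^i(b)$, so that $a_i\leqslant b_i\leqslant a_{i+1}$. For all sufficiently large $i>0$,
\[
s(a,a_1)=s(a,a_i)=s(a,b_i)=s(a_{-i},b)=s(b_{-i},b)=s(b,b_1).
\]
The first and last equalities follow from (S2), because along an orbit of $\sigma$ all consecutive pairs have the same sign. The second and fourth follow from (S3), because a monotone sequence eventually stays in one piece of a finite convex partition. For the middle equality, apply $\sigma^{-i}$.
\end{proof}

\begin{Definition}
For $a\in P$, let $C_0(a)<\dots<C_n(a)$ be the maximal convex subsets of $\{t\in P\mid a\leqslant t\}$ on which $s(a,\cdot)$ is constant. We call them the \emph{blocks} of $a$, and write $\varepsilon_k$ for the value of $s(a,\cdot)$ on $C_k(a)$. For $0\leqslant k\leqslant n$, let $E_k$ be the relation $d(x,y)\leqslant k$.
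\end{Definition}

There are finitely many blocks by (S3), and neither $n$ nor the $\varepsilon_k$ depend on $a$ by (S1). Clearly $\varepsilon_0=0$ and $\varepsilon_k\neq\varepsilon_{k+1}$. For $x\leqslant y$, the equality $d(x,y)=k$ means that $y\in C_k(x)$, and it implies $s(x,y)=\varepsilon_k$. Thus $E_0\subsetneq\dots\subsetneq E_n=P^2$ are reflexive, symmetric and $G$-invariant relations.

\begin{Proposition}\label{Prop_equiv}
Every $E_k$ is a convex equivalence relation.
\end{Proposition}
\begin{proof}
We use downward induction on $k$, the case $k=n$ being trivial. Let $k<n$, and assume that $E_{k+1}$ is a convex equivalence relation. We verify \eqref{eq_convex} for $E_k$. Either side of \eqref{eq_convex} places $x\leqslant y\leqslant z$ in a single $E_{k+1}$-class, so we may work inside such a class $K$. For $u\leqslant v$ in $K$,
\[
E_k(u,v)\quad\Leftrightarrow\quad s(u,w)=\varepsilon_k\ \text{ for some } w\in K \text{ with } w\geqslant v.
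\]
From left to right, take $w\geqslant v$ in $C_k(u)$. From right to left, $w\in K$ gives $d(u,w)\leqslant k+1$, and equality is excluded by $\varepsilon_k\neq\varepsilon_{k+1}$; so $d(u,v)\leqslant d(u,w)\leqslant k$. Call such a $w$ a \emph{witness} for $(u,v)$.

Suppose that $(x,z)$ has a witness $w$. Then $w$ is also a witness for $(x,y)$. Choose $\sigma\in G$ with $\sigma(x)=w$. As $x,w\in K$, we have $\sigma(K)=K$. Since $x\leqslant y\leqslant\sigma(x)$, Lemma \ref{Lemma_orbit} gives $s(y,\sigma(y))=\varepsilon_k$. Moreover $\sigma(y)\geqslant\sigma(x)\geqslant z$, so $\sigma(y)$ is a witness for $(y,z)$.

Conversely, suppose that $E_k(x,y)$ and $E_k(y,z)$, and let $w$ be a witness for $(x,y)$. If $w\geqslant z$, then it is a witness for $(x,z)$. Otherwise $y\leqslant w\leqslant z$, so $(w,z)$ has a witness $w'$ by the implication just proved. Then $s(x,w)=s(w,w')=\varepsilon_k$, and by (S2) $w'$ is a witness for $(x,z)$.
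\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_d}]
We have $d\leqslant n$, and (i) states that all the $E_k$ satisfy \eqref{eq_convex}.

(ii) We must show that $\varepsilon_k\neq0$ for $1\leqslant k\leqslant n$. Take $x\in P$, $y\in C_1(x)$ and $z\in C_k(y)$. By (i), $z\in C_k(x)$. So $\varepsilon_k=0$ would give $f(x)=f(z)=f(y)$, whereas $s(x,y)=\varepsilon_1\neq\varepsilon_0=0$.

(iii) We have $y\in C_k(x)$ if and only if there are $x_0,\dots,x_n\in P$ with
\[
x\leqslant x_0<\dots<x_n,\qquad x_k=y,\qquad s(x,x_i)=\varepsilon_i\ \text{ for all } i\leqslant n.
\]
Indeed, consecutive terms of such a sequence lie in different blocks of $x$, which forces $x_i\in C_i(x)$; for the other direction, pick a point from each block. By Fact \ref{Fact_compact}(i), the relations $y\in C_k(x)$ are type-definable over $A$. Together with $y<x$ they partition $P^2$, so they are relatively $A$-definable by Fact \ref{Fact_compact}(ii). Hence so are the $E_k$.
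\end{proof}

\section{Monotonicity theorems}\label{Sec_mono}

We keep the notation of the previous section.

\begin{proof}[Proof of Theorem \ref{Thm_main}]
Since $f$ is not constant, $n\geqslant1$. By Theorem \ref{Thm_d}(ii), the signs $\varepsilon_1,\dots,\varepsilon_n$ are non-zero, so they alternate. Put $m=n-1$ if $\varepsilon_n=1$, and $m=n$ if $\varepsilon_n=-1$. Then $\varepsilon_k=(-1)^{m+1-k}$ for $1\leqslant k\leqslant n$, while a pair with $d(x,y)=k$ belongs to exactly $m+1-k$ of the relations $E_0,\dots,E_m$. So whenever $x<y$ and $f(x)\neq f(y)$,
\begin{equation}\label{eq_parity}
f(x)\prec f(y)\quad\Leftrightarrow\quad (x,y)\text{ belongs to an even number of } E_0,\dots,E_m.
\end{equation}

(i) The relations $E_0\subsetneq\dots\subsetneq E_m$ are relatively $A$-definable convex equivalence relations, by Proposition \ref{Prop_equiv} and Theorem \ref{Thm_d}(iii). By Fact \ref{Fact_parity}, the right-hand side of \eqref{eq_parity} says that $x<_{\vec E}y$. Thus $<_{\vec E}$ orders any two points with distinct images as $\prec$ orders their images, which proves (i).

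(ii) We first check that for all $x,y,z\in P$ and $k\leqslant m$,
\begin{equation}\label{eq_image}
E_k(x,y)\ \land\ f(x)\preccurlyeq f(z)\preccurlyeq f(y)\quad\Rightarrow\quad E_k(x,z).
\end{equation}
Suppose that $z$ is outside the $E_k$-class of $x$ and $y$. Then it lies on the same side of both. Also $d(z,x)=d(z,y)>k$, because $x$ and $y$ are $E_j$-equivalent for all $j\geqslant k$. Hence $s(z,x)=s(z,y)\neq0$, and $f(z)$ is not between $f(x)$ and $f(y)$.

By Fact \ref{Fact_compact}(iii), there is an $A$-definable set $X\supseteq P$ on which the formulae for $f$ and the $E_k$ still define a function into $D$ and equivalence relations $E_0\subseteq\dots\subseteq E_m$ satisfying \eqref{eq_image}. For an $E_k$-class $K\subseteq X$, let $H(K)$ be the convex hull of $f(K)$ in $D$, that is, the union of the intervals $[f(x),f(y)]$ with $x,y\in K$. When two closed intervals meet, one contains an endpoint of the other. So, by \eqref{eq_image}, distinct $E_k$-classes have disjoint hulls.

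Let $F_k$ be the equivalence relation on $D$ whose classes are these hulls and the remaining singletons. It is convex, and is defined over $A$ by
\[
u=v\ \lor\ (\exists x,y\in X)\bigl(E_k(x,y)\land u,v\in[f(x),f(y)]\bigr).
\]
By construction, $F_0\subseteq\dots\subseteq F_m$ and $F_k(f(x),f(y))\Leftrightarrow E_k(x,y)$; in particular, the inclusions are strict. Now let $x<y$ be points of $P$ with $f(x)\neq f(y)$. By \eqref{eq_parity}, $f(x)\prec f(y)$ holds exactly when $(f(x),f(y))$ belongs to an even number of $F_0,\dots,F_m$. Whether this number is even or odd, Fact \ref{Fact_parity} gives $f(x)\prec_{\vec F}f(y)$.
\end{proof}

\begin{Remark}
Weak o-minimality was used only to obtain (S3). So Theorem \ref{Thm_main} holds for any $p\in S(A)$ with a relatively $A$-definable linear order, provided that for some $a\in P$ the sets $\{x\in P\mid f(x)\prec f(a)\}$ and $\{x\in P\mid f(a)\prec f(x)\}$ are finite unions of convex sets. This condition is also necessary for part (i). Indeed, (i) makes both sets $<_{\vec E}$-convex, and undoing one reversal breaks a convex set into at most three convex pieces (compare \cite[Remark 2.3(e)]{MT25}).
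\end{Remark}

\subsection{Corollaries}
We finish with the description of orders from which the earlier proof started, and with the remaining monotonicity theorems of \cite{MT25}.

\begin{Corollary}[cf.\ {\cite[Theorem 4.2]{MT25}}]
If $(p,<)$ is a weakly o-minimal pair over $A$, then every relatively $A$-definable linear order $\prec$ on $p(\Mon)$ equals $<_{\vec E}$ for some finite chain $\vec E$ of relatively $A$-definable convex equivalence relations.
\end{Corollary}
\begin{proof}
We may assume that $p(\Mon)$ has more than one point. By Fact \ref{Fact_compact}(iii), $\prec$ extends to an $A$-definable linear order on some $D\supseteq p(\Mon)$. Apply Theorem \ref{Thm_main}(i) to the inclusion map.
\end{proof}

\begin{Corollary}[{\cite[Theorem 2]{MT25}}]\label{Cor_local}
With $p$ and $f$ as in Theorem \ref{Thm_main}, there are relatively $A$-definable convex equivalence relations $E$ and $E'$ on $p(\Mon)$ such that:
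\begin{enumerate}[(i)]
\item $E$ has no singleton classes, and $f$ is constant on all $E$-classes, strictly increasing on all of them, or strictly decreasing on all of them;
\item $E'$ has more than one class, and $s(x,y)$ takes one and the same non-zero value on all pairs $x<y$ from distinct $E'$-classes.
\end{enumerate}
\end{Corollary}
\begin{proof}
Take $E=E_1$ if $f$ is injective, and $E=E_0$ otherwise. Some $E$-class has more than one point, so all do by (S1). Take $E'=E_{n-1}$.
\end{proof}

\begin{Corollary}[{\cite[Theorem 3]{MT25}}]
Let $\Th(\Mon,<,\dots)$ be weakly o-minimal, and let $f$ be an $A$-definable function from $\Mon$ to an $A$-definable linear order $(D,\prec)$. Then $\Mon$ has a finite partition $\mathcal C$ into $A$-definable convex sets, together with:
\begin{enumerate}[(i)]
\item a finite chain $\vec E$ of $A$-definable convex equivalence relations such that $f$ is $(<_{\vec E},\prec)$-increasing on each $C\in\mathcal C$;
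\item an $A$-definable convex equivalence relation $E$, refining $\mathcal C$ and having only finitely many singleton classes, such that for each $C\in\mathcal C$ the function $f$ is constant on all $E$-classes in $C$, strictly increasing on all of them, or strictly decreasing on all of them.
\end{enumerate}
\end{Corollary}
\begin{proof}
For each $p\in S_1(A)$ the pair $(p,<)$ is weakly o-minimal. Take a chain $\vec E_p$ from Theorem \ref{Thm_main}(i) and a relation $E_p$ from Corollary \ref{Cor_local}(i); if $f$ is constant on $p(\Mon)$, use the full relation for both. By Fact \ref{Fact_compact}(iii), these extend to $A$-definable convex equivalence relations, with the same inclusions and the same monotonicity properties, on an $A$-definable set $X_p\supseteq p(\Mon)$. If $p(\Mon)$ is a single point, take $X_p=p(\Mon)$. Otherwise no point of $p(\Mon)$ forms a singleton $E_p$-class, and we delete all singleton classes from $X_p$.

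Finitely many of the $X_p$ cover $\Mon$. By weak o-minimality, $\Mon$ therefore has a finite partition $\mathcal C$ into $A$-definable convex sets, each contained in some $X_p$. For each $C\in\mathcal C$ choose such a $p$, and restrict $\vec E_p$ and $E_p$ to $C$. This cuts at most two $E_p$-classes, so $C$ contains at most two singleton classes. Make the chains equally long by prefixing copies of equality. The unions over $C\in\mathcal C$ of the restricted relations are the required $\vec E$ and $E$.
\end{proof}

\end{document}
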